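\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\let\eps=\varepsilon

\begin{document}

\title{A short proof of linear response for random dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two linear response theorems of Bahsoun, Ruziboev and Saussol for iid compositions of interval maps. We insert the expected first order expansion of the density into the stationarity equation. The resulting identity controls the remainder both in $C^1$, for uniformly expanding systems, and in a weighted $C^0$-norm, for systems with an inducing scheme. It also determines exactly when the second result holds with no loss in the weight. This is the case when the continuity hypothesis is understood in norm, and an example shows that pointwise joint continuity is not enough.
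\end{abstract}

\maketitle
\tablecontents

\section{Introduction}
The long term statistics of an iid composition of chaotic interval maps are described by a stationary density. When the distribution $\PP_\eps$ of the maps depends on a parameter, so does this density $h_\eps$. One would like to know whether $h_\eps=h_0+\eps h^*+o(\eps)$, in which norm, and how to compute the \emph{linear response} $h^*$ from the unperturbed system.

\bigskip

For deterministic systems the subject goes back to Ruelle \cite{R} and is surveyed in \cite{Ba}. Intermittent maps were treated in \cite{BS,BT,K}. For random compositions, Bahsoun, Ruziboev and Saussol \cite{BRS} extended the method of \cite{BS} and obtained two theorems.\footnote{We follow the statements and numbering of the arXiv version of \cite{BRS}.} Their Theorem 2.3 gives the response in $C^1$ under a uniform spectral gap. Their Theorem 3.4 gives it, through inducing, in a weighted $C^0$-norm and in $L^1$. Abstract criteria can be found in \cite{HM,GS,GL}. These work with resolvents and several norms, assume operator bounds on the perturbation, and conclude in a weak topology. For more recent results on random maps see \cite{DGS,ORR}.

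\bigskip

Our aim is to derive both theorems of \cite{BRS} from one identity. The original argument has three layers: two lemmas on $C^1$-valued series, a perturbation result which compares the resolvents at $\eps$ and at $0$, and a product rule for an unfolding operator, which rests on two more lemmas. We define $h^*$ first, and ask by how much $h_0+\eps h^*$ fails to be stationary. If this defect is $\eps e_\eps$, and $h_\eps=h_0+\eps h^*+\eps r_\eps$, then
\[
r_\eps=L_\eps r_\eps+e_\eps ,
\]
where $L_\eps$ is the transfer operator. The hypotheses say that $e$ is a continuous function of $(\eps,x)$, and $h^*$ is chosen to make it vanish at $\eps=0$. A geometric series finishes the proof, and no resolvents are compared. With an inducing scheme, the stationary density is given on the whole interval by the very series that defines the induced operator. The same identity therefore holds outside the inducing set, where positivity alone bounds its first term.

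The ingredients are classical. Bounding an error by a defect is the ``stability and consistency'' principle of numerical analysis \cite{LR}, and our identity is a rearrangement of the relation $(I-L_\eps)(h_\eps-h_0)=(L_\eps-L_0)h_0$ used in \cite{BS,BRS}. The series for the density and the positivity bound both appear in \cite{BS}. Difference quotients are written as integrals, as in Hadamard's lemma.

\bigskip

One point in the original statements needs care. We prove Theorem 2.3 and the $L^1$ assertion of Theorem 3.4 of \cite{BRS} as they stand. The remaining assertion concerns the norm $\sup_{(0,1]}|x^\gamma f(x)|$, and its proof in \cite[Lemmas 3.6 and 3.7]{BRS} treats joint continuity in $(\eps,x)$ as continuity in this norm. With the hypothesis understood in that way, we prove the assertion in full. With the hypothesis read literally, the assertion is false for every $\gamma\ge0$, and we prove that it holds for every exponent larger than $\gamma$.

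\bigskip

Section \ref{s:unif} deals with uniformly expanding systems and proves Theorem \ref{t:unif}. Section \ref{s:ind} deals with inducing and proves Theorem \ref{t:ind}. These two proofs rely on nothing outside those sections. Section \ref{s:ex} comments on Pomeau-Manneville maps and gives the counterexample. The spectral gap is a hypothesis of both theorems, but for completeness the appendix, Section \ref{s:app}, derives it from expansion and bounded distortion.

\section{Uniformly expanding random systems}\label{s:unif}

\subsection{The maps and their transfer operator}
Let $X$ be a compact interval. Integrals and densities on $X$ refer to normalized Lebesgue measure, and $\|\Phi\|_{C^1}=\|\Phi\|_\infty+\|\Phi'\|_\infty$. Consider a measurable family of maps $T_\omega\colon X\to X$, $\omega\in\Omega$, each with at most countably many monotone full branches. The inverse branches $g_{z,\omega}$, $z\in Z$, are $C^1$, and their ranges partition $X$ (mod $0$). Labels that $T_\omega$ does not use contribute zero to all sums.

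The maps are drawn independently with distribution $\PP_\eps$, $\eps\in V$. Only small $\eps$ matter, so we take $V$ to be a compact interval containing $0$. Put
\begin{equation}\label{e:psi}
\psi_z^\Phi(\eps,x)=\int_\Omega \Phi(g_{z,\omega}(x))\,|g_{z,\omega}'(x)|\,d\PP_\eps(\omega),
\qquad
L_\eps\Phi=\sum_{z\in Z}\psi_z^\Phi(\eps,\cdot).
\end{equation}
The transfer operator $L_\eps$ is positive and preserves integrals. A density $h$ is stationary when $L_\eps h=h$.

\subsection{Assumptions on the perturbation}
For a function $f(\eps,x)$ we write $f_\eps=f(\eps,\cdot)$. Let $\cE$ be the Banach space of functions $f$ such that $f$ and $\partial_xf$ are continuous on $V\times X$, with norm $\|f\|_\cE=\sup_\eps\|f_\eps\|_{C^1}$. By uniform continuity, every $f\in\cE$ satisfies $f_\eps\to f_0$ in $C^1$ as $\eps\to0$.

\medskip
\noindent{\bf Assumption B.}
\begin{itemize}
\item[(B1)] Each $L_\eps$ has a stationary density $h_\eps\in C^1$. There are $C>0$ and $\theta\in(0,1)$ such that $\|L_\eps^n\Phi\|_{C^1}\le C\theta^n\|\Phi\|_{C^1}$ for all $\eps\in V$, $n\ge0$ and $\Phi\in C^1$ of zero mean.\footnote{The stationary density is then unique, because $C^1$ is dense in $L^1$ and $L_\eps$ does not increase the $L^1$-norm.}
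\item[(B2)] For every $\Phi\in C^1$ we have $\psi_z^\Phi\in\cE$ and $\sum_z\|\psi_z^\Phi\|_\cE<\infty$.
\item[(B3)] We have $\partial_\eps\psi_z^{h_0}\in\cE$ and $\sum_z\|\partial_\eps\psi_z^{h_0}\|_\cE<\infty$.
\end{itemize}
These conditions are contained in Assumption B of \cite{BRS}, which also requires $h_\eps\in C^2$.

\subsection{Linear response in $C^1$}

\begin{theorem}[{cf.\ \cite[Theorem 2.3]{BRS}}]\label{t:unif}
Under Assumption B,
\[
\lim_{\eps\to0}\Big\|\frac{h_\eps-h_0}{\eps}-h^*\Big\|_{C^1}=0,
\qquad\text{where}\quad
h^*=(I-L_0)^{-1}\,\partial_\eps L_\eps h_0|_{\eps=0}
\]
and the inverse is taken on the $C^1$ functions of zero mean.
\end{theorem}

\begin{proof}
By (B3) and the completeness of $\cE$, the functions
\begin{equation}\label{e:q}
S=\sum_{z\in Z}\partial_\eps\psi_z^{h_0},
\qquad
q(\eps,x)=\int_0^1S(t\eps,x)\,dt
\end{equation}
belong to $\cE$. Integrating term by term gives
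\[
L_\eps h_0=h_0+\eps q_\eps .
\]
Thus $q_0=\partial_\eps L_\eps h_0|_{\eps=0}$. Also $q_\eps$ has zero mean for $\eps\ne0$, and hence for $\eps=0$. By (B1), $h^*=\sum_{n\ge0}L_0^nq_0$ converges in $C^1$, has zero mean and solves $h^*=q_0+L_0h^*$. Define the defect
\[
e_\eps=q_\eps+L_\eps h^*-h^* .
\]
Then $e\in\cE$ by (B2), and $e_0=0$. Therefore $\|e_\eps\|_{C^1}\to0$.

For $\eps\neq0$ write $h_\eps=h_0+\eps h^*+\eps r_\eps$. Applying $L_\eps$ gives $h_\eps=h_0+\eps(q_\eps+L_\eps h^*+L_\eps r_\eps)$, that is,
\begin{equation}\label{e:key}
r_\eps=L_\eps r_\eps+e_\eps .
\end{equation}
Hence $r_\eps=L_\eps^nr_\eps+\sum_{k<n}L_\eps^ke_\eps$ for every $n$. Both $r_\eps$ and $e_\eps$ have zero mean, so letting $n\to\infty$ and using (B1),
\[
\|r_\eps\|_{C^1}\le\frac{C}{1-\theta}\,\|e_\eps\|_{C^1}\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Random systems with an inducing scheme}\label{s:ind}

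\subsection{The induced system}
Now let $X=[0,1]$, and let $\Delta$ be a closed subinterval which, for every $\omega$, is a union of monotonicity intervals of $T_\omega$. The branches of $T_\omega$ are still full, but they need not be expanding. Call an inverse branch \emph{inner} if its range lies in $\Delta$ and \emph{outer} otherwise, and use disjoint sets of labels for the two kinds.

From now on $Z$ is the set of words $z=z_0\ldots z_n$, $n\ge0$, whose first letter is inner and whose other letters are outer. For $\hat\omega\in\Omega^\NN$ put
\[
g_{z,\hat\omega}=g_{z_0,\omega_0}\circ\cdots\circ g_{z_n,\omega_n}\colon X\to\Delta .
\]
As in \cite{BRS}, we suppose that the sets $g_{z,\hat\omega}(\Delta)$ partition $\Delta$ (mod $0$). The restrictions of the $g_{z,\hat\omega}$ to $\Delta$ are then the inverse branches of the first return map along $\hat\omega$. These return maps, drawn with distribution $\PP_\eps^\NN$, form the \emph{induced system}. We mark its transfer operator, stationary density and response with a hat.

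For a function $\Phi$ on $\Delta$, and $x$ \emph{anywhere in $X$}, put
\[
\psi_z^\Phi(\eps,x)=\int_{\Omega^\NN}\Phi(g_{z,\hat\omega}(x))\,|g_{z,\hat\omega}'(x)|\,d\PP_\eps^\NN(\hat\omega),
\qquad
K_\eps\Phi=\sum_{z\in Z}\psi_z^\Phi(\eps,\cdot).
\]
On $\Delta$ these are the formulae \eqref{e:psi} for the induced system, so $K_\eps\Phi=\hat L_\eps\Phi$ there.

\subsection{Assumptions on the perturbation}
Fix $\gamma\ge0$. Let $\cH_\gamma$ be the Banach space of continuous functions on $(0,1]$ for which $\|f\|_{\cH_\gamma}=\sup_{0<x\le1}|x^\gamma f(x)|$ is finite.

\medskip
\noindent{\bf Assumption C.}
\begin{itemize}
\item[(C1)] The induced system satisfies Assumption B on $\Delta$.
\item[(C2)] For every $\Phi\in C^1(\Delta)$, the functions $\psi_z^\Phi$ are continuous on $V\times(0,1]$, and $\sum_z\sup_\eps\|\psi_z^\Phi(\eps,\cdot)\|_{\cH_\gamma}<\infty$.
\item[(C3)] The derivatives $\partial_\eps\psi_z^{\hat h_0}$ exist and are continuous on $V\times(0,1]$, and $\sum_z\sup_\eps\|\partial_\eps\psi_z^{\hat h_0}(\eps,\cdot)\|_{\cH_\gamma}<\infty$.
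\end{itemize}
All of these are among the hypotheses of \cite[Theorem 3.4]{BRS}. We say that \emph{continuity holds in norm} if each of the functions $f=\psi_z^\Phi$ and $f=\partial_\eps\psi_z^{\hat h_0}$ above satisfies $\|f_\eps-f_0\|_{\cH_\gamma}\to0$ as $\eps\to0$.

\subsection{The stationary density}
Set
\[
h_\eps=K_\eps\hat h_\eps .
\]
On $\Delta$ this equals $\hat L_\eps\hat h_\eps=\hat h_\eps$, so $h_\eps$ is the un-normalized density studied in \cite{BRS}. To see that it is stationary, split the transfer operator of the original system as $L_{\rm in}+L_{\rm out}$ according to the kind of branch. By independence and the chain rule, the words of length $n+1$ contribute $L_{\rm out}^nL_{\rm in}$ to $K_\eps$. Since $L_{\rm in}$ only sees values on $\Delta$ and all terms are non-negative,
\[
h_\eps=\sum_{n\ge0}L_{\rm out}^nL_{\rm in}h_\eps=L_{\rm in}h_\eps+L_{\rm out}h_\eps .
\]

\subsection{Linear response in the weighted norm}

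\begin{theorem}[{cf.\ \cite[Theorem 3.4]{BRS}}]\label{t:ind}
Under Assumption C, let $\hat h^*$ be the response of the induced system, and put
\begin{equation}\label{e:formula}
h^*=K_0\hat h^*+\sum_{z\in Z}\partial_\eps\psi_z^{\hat h_0}(0,\cdot),
\qquad
r_\eps=\frac{h_\eps-h_0}{\eps}-h^* .
\end{equation}
Then $h^*\in\cH_\gamma$, and the following hold as $\eps\to0$.
\begin{enumerate}
\item If continuity holds in norm, then $r_\eps\to0$ in $\cH_\gamma$.
\item In all cases, $r_\eps\to0$ in $\cH_{\gamma'}$ for every $\gamma'>\gamma$. In particular, $r_\eps\to0$ in $L^1$ if $\gamma<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (C2) and (C3), $h^*\in\cH_\gamma$. Define $S$ and $q$ by \eqref{e:q}, with $\hat h_0$ in place of $h_0$ and with $x\in(0,1]$. By (C3) we may again integrate term by term, so $K_\eps\hat h_0=h_0+\eps q_\eps$. By Theorem \ref{t:unif}, $\hat h_\eps=\hat h_0+\eps\hat h^*+\eps\hat r_\eps$ with $\|\hat r_\eps\|_\infty\to0$. Applying $K_\eps$ gives the identity \eqref{e:key} on all of $(0,1]$:
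\[
r_\eps=K_\eps\hat r_\eps+e_\eps,
\qquad
e_\eps=q_\eps+K_\eps\hat h^*-h^*,
\qquad e_0=0 .
\]
Positivity gives $|K_\eps\hat r_\eps|\le\|\hat r_\eps\|_\infty K_\eps1$. Hence, by (C2) with $\Phi=1$,
\begin{equation}\label{e:exact}
\|r_\eps-e_\eps\|_{\cH_\gamma}\longrightarrow0 .
\end{equation}

(1) By dominated convergence for the series in (C2) and (C3), $K_\eps\hat h^*\to K_0\hat h^*$ and $S_\eps\to S_0$ in $\cH_\gamma$. So $q_\eps\to q_0$ and $e_\eps\to0$ in $\cH_\gamma$, and \eqref{e:exact} gives the claim.

(2) Assumption C remains true with $\gamma'$ in place of $\gamma$. If $f$ is continuous on $V\times(0,1]$ and $x^\gamma f$ is bounded, then $x^{\gamma'}f$, extended by zero, is continuous on the compact set $V\times[0,1]$. Thus continuity holds in norm for $\gamma'$, and (1) applies. If $\gamma<1$, choose $\gamma'\in(\gamma,1)$ and use $\|r_\eps\|_{L^1}\le\|r_\eps\|_{\cH_{\gamma'}}/(1-\gamma')$.
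\end{proof}

\begin{remark}
On $\Delta$, formula \eqref{e:formula} reads $h^*=\hat L_0\hat h^*+q_0=\hat h^*$. It therefore agrees, both on and off $\Delta$, with the response $F_\PP(\hat h^*)+Q\hat h$ of \cite{BRS}.
\end{remark}

\begin{remark}
By (2), $h^*$ is the only possible derivative of $h_\eps$ in $\cH_\gamma$. So \eqref{e:exact} is an exact criterion: under Assumption C alone, $h_\eps$ is differentiable at $0$ in $\cH_\gamma$ \emph{if and only if} $\|e_\eps\|_{\cH_\gamma}\to0$. The defect $e_\eps$ does not involve the perturbed density.
\end{remark}

\section{Examples}\label{s:ex}

\subsection{Random Pomeau-Manneville maps}
For these maps, with exponents in $[\alpha_0,\alpha_1]$, the estimates of \cite[Subsection 5.4]{BRS} are given for every $\gamma\in(2\alpha_0,1+\alpha_0]$. This range has no smallest element. Applying Theorem \ref{t:ind}(2) with a slightly smaller exponent therefore gives the response in $\cH_\gamma$ for every $\gamma$ in the range, with nothing further to check.

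\subsection{Joint continuity does not suffice at the exponent $\gamma$}
We change coordinates in the doubling map near $0$, where the induced system cannot see the change.

\begin{example}
Fix $\gamma\ge0$ and a non-zero $C^\infty$ function $b$ supported in $(1,2)$. Let $\phi_0(x)=x$ and, for $\eps\ne0$,
\[
\phi_\eps(x)=x+\rho^2\,b(x/\rho),\qquad \rho=|\eps|^{1/(1+\gamma)} .
\]
Take $V$ so small that $\rho<1/4$ and $\rho\|b'\|_\infty\le1/4$. Let $T(x)=2x \bmod 1$, and set
\[
\Delta=[1/2,1],\qquad \Omega=V,\qquad T_\omega=\phi_\omega^{-1}\circ T\circ\phi_\omega,\qquad \PP_\eps=\delta_\eps .
\]
This system satisfies all the hypotheses of \cite[Theorem 3.4]{BRS}, read literally, but $h_\eps$ is not differentiable at $0$ in $\cH_\gamma$.
\end{example}

Each $\phi_\eps$ is a diffeomorphism of $[0,1]$ that fixes $\Delta$ pointwise. Each $T_\omega$ has two smooth full branches of slope at least $6/5$, so all return maps are defined (mod $0$) and have smooth full branches. Since $\phi_\eps(x)=x$ for $x>2\rho$, the function $(\eps,x)\mapsto\phi_\eps(x)$ is $C^\infty$ on $V\times(0,1]$. There is one word of each length $n\ge1$, and
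\begin{equation}\label{e:ex}
\psi_n^\Phi(\eps,x)=2^{-n}\,\Phi\big(\tfrac12+2^{-n}\phi_\eps(x)\big)\,\phi_\eps'(x).
\end{equation}

\medskip
\noindent{\bf The hypotheses on $\Delta$.}
There \eqref{e:ex} does not depend on $\eps$, and its $C^1$-norm is at most $2^{-n}\|\Phi\|_{C^1}$. Moreover $\hat L_\eps1=1$ and $\|(\hat L_\eps\Phi)'\|_\infty\le\frac13\|\Phi'\|_\infty$. A function of zero mean on $\Delta$ is bounded by the supremum of its derivative. So the uniform spectral gap holds, and $\hat h_\eps=1$ is the unique stationary density.

\medskip
\noindent{\bf The hypotheses on $(0,1]$.}
For $\Phi\in C^1$ the function \eqref{e:ex} is $C^1$ on $V\times(0,1]$. For $\Phi\in C^0$ it is bounded by $2^{1-n}\|\Phi\|_\infty$. The derivative $\partial_\eps\psi_n^{\hat h_0}$ vanishes at $\eps=0$. For $\eps\ne0$ we have $|d\rho/d\eps|=\rho^{-\gamma}/(1+\gamma)$, so with $t=x/\rho$,
\[
x^\gamma\,|\partial_\eps\psi_n^{\hat h_0}(\eps,x)|=\frac{2^{-n}}{1+\gamma}\,t^\gamma\,|b'(t)-tb''(t)| .
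\]
This is at most a constant times $2^{-n}$, so all the required series converge.

\medskip
\noindent{\bf Failure of differentiability.}
Summing \eqref{e:ex} with $\Phi=1$ gives $h_\eps(x)=1+\rho\,b'(x/\rho)$. Hence $(h_\eps-h_0)/\eps\to0$ at every $x>0$, whereas
\[
\Big\|\frac{h_\eps-h_0}{\eps}\Big\|_{\cH_\gamma}=\sup_{1<t<2}t^\gamma|b'(t)|>0\qquad\text{for all }\eps\ne0 .
\]
The difference quotients therefore have no limit in $\cH_\gamma$.

\section{Appendix: a uniform spectral gap}\label{s:app}
The next statement is the $C^1$ part of \cite[Proposition 2.1]{BRS}, which is all that (B1) asks for. In place of quasi-compactness we use the coupling argument of Zweim\"uller \cite{Z} and of Korepanov, Kosloff and Melbourne \cite[Section 3]{KKM}, applied to the averaged operator.

\begin{proposition}
In the setting of Section \ref{s:unif}, suppose there are $\beta\in(0,1)$ and $D>0$ such that every inverse branch $g$ is $C^2$ and satisfies
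\[
|g'(x)|\le\beta,\qquad \Big|\frac{g'(x)}{g'(y)}-1\Big|\le D|x-y|\qquad(x,y\in X).
\]
Then {\rm(B1)} holds.
\end{proposition}

\begin{proof}
Rescale so that $X=[0,1]$, and write $L=L_\eps$. The distortion bound gives $|g''|\le D|g'|$ and $\|g'\|_\infty\le(1+D)|g(X)|$. The lengths $|g_{z,\omega}(X)|$ add up to $1$ for each $\omega$, so we may differentiate under the sum and the integral. Thus $L$ is bounded on $C^1$, and
\begin{equation}\label{e:der}
|(L\Phi)'|\le L\big(\beta|\Phi'|+D|\Phi|\big).
\end{equation}
Put $a=(D+1)/(1-\beta)$ and $\kappa=e^{-a}/a$, and define
\[
\cC=\{\Phi\in C^1:|\Phi'|\le a\Phi\},\qquad M\Phi=L\Phi-\kappa\textstyle\int\Phi .
\]
By Gronwall's inequality, $e^{-a}\int\Phi\le\Phi\le e^a\int\Phi$ for $\Phi\in\cC$. For such $\Phi$, \eqref{e:der} gives $|(L\Phi)'|\le(a-1)L\Phi$. In particular $L\Phi\in\cC$, so $L\Phi\ge a\kappa\int\Phi$, and
\[
|(M\Phi)'|\le aL\Phi-L\Phi\le aM\Phi .
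\]
Thus $M$ preserves $\cC$ and multiplies integrals by $1-\kappa$. Hence
\[
\|M^n\Phi\|_{C^1}\le(1+a)e^a(1-\kappa)^n\textstyle\int\Phi\qquad(\Phi\in\cC).
\]
If $\Phi$ has zero mean and $\|\Phi\|_{C^1}\le1$, then $1+\Phi\in\cC$ and $L^n\Phi=M^n(1+\Phi)-M^n1$. This gives the estimate in (B1), with $C=2(1+a)e^a$ and $\theta=1-\kappa$. Finally, $h=\kappa\sum_{n\ge0}M^n1$ lies in $\cC$, has integral $1$, and satisfies $Lh=Mh+\kappa=h$.
\end{proof}

\end{document}
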